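\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Generalized Tamari lattices, one step at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\'eville-Ratelle and Viennot ordered the lattice paths lying weakly above a
given path $v$. They proved that the resulting poset $\Tam(v)$ is a lattice,
that reflecting $v$ turns it into its dual, and that the classical Tamari
lattice is a disjoint union of intervals of this form.

We give a short proof of these three theorems from the definition. When an east
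step is put in front of $v$, the new poset consists of the old paths with one
marked contact, in the product order. The lattice property follows at once by
induction. The same recursion identifies $\Tam(v)$ with the solutions of two
equations that are mirror images of each other, and this gives the duality and
the partition. The proof uses no trees and no property of the classical Tamari
lattice.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}

The purpose of this note is to prove the three main theorems of \cite{PRV} by
induction on the number of steps of the path $v$. Section~\ref{sec:defs}
contains the definitions, Section~\ref{sec:earlier} describes the known proofs,
and the theorems are stated in Section~\ref{sec:results}.

\subsection{Basic definitions}\label{sec:defs}

A \emph{path} is a finite sequence of north steps $N=(0,1)$ and east steps
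$E=(1,0)$. Fix a path $v$. Let $x_y$ be the largest abscissa that $v$ reaches at
height $y$, and define the \emph{horizontal distance} of the point $(x,y)$ by
$h(x,y)=x_y-x$. A \emph{$v$-path} is a path with the same endpoints as $v$ that
stays weakly above $v$, which means that $h\ge0$ at all its points. Along a
$v$-path,
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\text{an east step lowers $h$ by exactly $1$, a north step does not lower $h$,}\\
\text{and $h=0$ at the last point.}
\end{gathered}
\end{equation}

A \emph{valley} of a $v$-path $u$ is a point $p$ that $u$ enters by an east step
and leaves by a north step. By \eqref{eq:H}, $h$ takes the value $h(p)$ again at
some later point of $u$. Let $p'$ be the first such point, and let $D$ be the
part of $u$ between $p$ and $p'$. The \emph{move at $p$} exchanges $D$ with the
east step before it:
$$u=X\,E\,D\,Y\ \longrightarrow\ u'=X\,D\,E\,Y .$$
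It slides $D$ one unit to the left, so $u'$ is a $v$-path with more area below
it than $u$. The poset $\Tam(v)$ is the set of $v$-paths, where $u\le w$ if a
sequence of moves leads from $u$ to $w$. The classical Tamari lattice is
$\Tam((NE)^n)$, and the $m$-Tamari lattice is $\Tam((NE^m)^n)$.

\subsection{Earlier proofs}\label{sec:earlier}

Pr\'eville-Ratelle and Viennot \cite{PRV} construct a bijection between pairs
$(u,v)$ and binary trees, match the moves with certain rotations, and show that
the trees with a given canopy form an interval. The lattice property is then
inherited from the classical Tamari lattice. Their bijection is rewritten in
terms of Dyck paths in \cite{FPR,FMN}.

The simplest proof of the lattice property that we know of is due to Ceballos,
Padrol and Sarmiento \cite{CPS}, and extends the argument of Huang and Tamari
\cite{HT}. It passes from paths to $\nu$-trees by a flushing bijection, and from
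$\nu$-trees to bracket vectors, whose meet is the componentwise minimum. The
last step is easy, but each of the two translations has to be proved bijective
and compatible with the order. The same authors recover the duality and the
intervals from a model of non-crossing trees in \cite{CPSgeom}.

Our proof of the lattice property needs no translation. It stays with paths and
consists of Lemma~\ref{lem:contacts}, Proposition~\ref{prop:east} and the
construction of a join. For the other two theorems we use one encoding, whose
compatibility with the order comes directly from Proposition~\ref{prop:east}.
Several of the ingredients have close relatives in the literature, and these are
credited in Section~\ref{sec:connections}.

\subsection{The three theorems}\label{sec:results}

Write $\rev v$ for the reflection of $v$, that is, the word $v$ reversed and
with the letters $N$ and $E$ exchanged. The following are Theorems 1, 2 and 3 of
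\cite{PRV}.

\begin{Theorem}\label{thm:lattice}
Every poset $\Tam(v)$ is a lattice.
\end{Theorem}

\begin{Theorem}\label{thm:dual}
For every path $v$ there is an order-reversing isomorphism between $\Tam(v)$ and
$\Tam(\rev v)$.
\end{Theorem}

\begin{Theorem}\label{thm:partition}
For $n\ge1$, the lattice $\Tam((NE)^n)$ is a disjoint union of intervals $I(v)$,
one for each path $v$ with $n-1$ steps, such that $I(v)\cong\Tam(v)$.
\end{Theorem}

\subsection{Outline}

Section~\ref{sec:contacts} describes $\Tam(Nv)$ and $\Tam(Ev)$ in terms of
$\Tam(v)$. Section~\ref{sec:system} derives a symmetric description of $\Tam(v)$
from this recursion, and Section~\ref{sec:split} uses it to cut $\Tam(v)$ in
two. The three theorems are deduced in Section~\ref{sec:proofs}.
Section~\ref{sec:connections} relates our constructions to earlier ones.

%=====================================================================
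\section{Contacts of a path}\label{sec:contacts}

A \emph{contact} of a $v$-path $u$ is a point of $u$ where $h=0$. We write
$C(u)$ for the set of contacts. They all lie on $v$, and we order them along
$v$. The last point of $u$ is a contact. Any other contact is followed by a
north step, both in $u$ and in $v$.

\begin{Lemma}\label{lem:contacts}
Let $u\to u'$ be the move at $p$. Then no contact of $u$ lies strictly between
$p$ and $p'$, and $C(u')=C(u)\setminus\{p\}$. In particular, $u\le w$ implies
$C(w)\subseteq C(u)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:H}, we have $h>h(p)\ge0$ strictly between $p$ and $p'$. The move
replaces the points of $D$ other than $p'$ by points where $h>0$, and $p$ is the
only replaced point that can be a contact.
\end{proof}

We now put a step in front of $v$. We leave $v$ in place and move the starting
point instead, so that $h$ keeps its values.

A north step changes nothing of substance. The $Nv$-paths are the paths $Nu$
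where $u$ is a $v$-path, and $Nu$ has the same moves as $u$. Thus
\begin{equation}\label{eq:north}
\Tam(Nv)\cong\Tam(v),\qquad C(Nu)=C(u)\cup\{\text{the new starting point}\}.
\end{equation}

For an east step, take a $v$-path $u$ and a contact $c\in C(u)$. Cut $u$ at $c$
into $u=AB$, and set
$$u^c=A\,E\,B .$$
This path starts one unit to the left of $u$. So $h$ has gone up by $1$ on $A$,
the inserted step ends at $c$, and $B$ has not moved. Hence $u^c$ is an
$Ev$-path, and
\begin{equation}\label{eq:east}
C(u^c)=\{d\in C(u): d\ge c\}.
\end{equation}

\begin{Proposition}\label{prop:east}
Every $Ev$-path is equal to $u^c$ for exactly one $v$-path $u$ and one contact
$c\in C(u)$. Moreover,
$$u^c\le w^d\quad\Longleftrightarrow\quad u\le w\ \text{ and }\ c\le d .$$
\end{Proposition}

\begin{proof}
An $Ev$-path starts with $h>0$, so by \eqref{eq:H} it enters its first contact
by an east step. Deleting this step inverts the map $(u,c)\mapsto u^c$.

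The path $u^c=AEB$ has two kinds of valleys.
\begin{itemize}
\item[(a)] The point $c$ is a valley when $B$ is not empty. The move at $c$
carries the inserted step to the next contact $c^+$ of $u$. It is
$u^c\to u^{c^+}$.
\item[(b)] The other valleys are interior to $A$ or to $B$, and correspond to
the valleys $p\ne c$ of $u$. By Lemma~\ref{lem:contacts}, the part $D$ of $u$
that starts at $p$ is contained in $A$ or in $B$. Adding $1$ to $h$ on $A$
therefore does not change $D$. So the move is $u^c\to(u')^c$, where $u\to u'$ is
the move at $p$.
\end{itemize}
Neither kind of move lowers $u$ or $c$, which proves the direct implication.

Conversely, let $u\le w$ and $c\le d$, with $c\in C(u)$ and $d\in C(w)$. Choose
a sequence of moves from $u$ to $w$. By Lemma~\ref{lem:contacts}, $d$ is a
contact of every path in this sequence, and none of the moves takes place at
$d$. So moves of kind (a) lead from $u^c$ to $u^d$, and moves of kind (b) lead
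from $u^d$ to $w^d$.
\end{proof}

This is all that the proof of Theorem~\ref{thm:lattice} requires.

%=====================================================================
\section{A symmetric description of $\Tam(v)$}\label{sec:system}

Label the steps of $v$ by any increasing sequence of integers. Let $\cE$ and
$\cN$ be the sets of labels of the east and north steps. A \emph{solution} for
$v$ is a pair of maps $f:\cE\to\cN\cup\{\infty\}$ and
$g:\cN\to\cE\cup\{-\infty\}$ such that
\begin{align}
f(i)&=\min\{\,j\in\cN:\ g(j)<i<j\,\}&&\text{for all }i\in\cE,\label{eq:f}\\
g(j)&=\max\{\,i\in\cE:\ i<j<f(i)\,\}&&\text{for all }j\in\cN,\label{eq:g}
\end{align}
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. We order the set
$\Sol(v)$ of solutions by comparing the maps $f$ pointwise. This is a partial
order, since $f$ determines $g$.

It may help to picture a ray going up from each east step of $v$, and a ray
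going left from each north step. The rays may not cross, and each one goes on
until another one stops it. Then $f(i)$ and $g(j)$ name the rays that stop the
rays $i$ and $j$.

\begin{Lemma}\label{lem:mirror}
Give each step of $\rev v$ the negative of the label that it had in $v$. Then
$$f^*(-j)=-g(j),\qquad g^*(-i)=-f(i)$$
defines an order-reversing isomorphism $(f,g)\mapsto(f^*,g^*)$ between $\Sol(v)$
and $\Sol(\rev v)$.
\end{Lemma}

\begin{proof}
Changing all signs exchanges \eqref{eq:f} and \eqref{eq:g}, so the map is a
bijection. Increasing $f$ enlarges the sets in \eqref{eq:g}, and so increases
$g$. Increasing $g$ shrinks the sets in \eqref{eq:f}, and so increases $f$.
Hence two solutions satisfy $f_1\le f_2$ if and only if $g_1\le g_2$, that is,
if and only if $f_1^*\ge f_2^*$.
\end{proof}

The \emph{free labels} of a solution are the $j\in\cN$ with $g(j)=-\infty$,
together with $\infty$. We identify a contact with the label of the north step
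of $v$ that starts there, and the last point with $\infty$.

\begin{Proposition}\label{prop:sol}
There is an isomorphism $\Tam(v)\cong\Sol(v)$ under which the contacts of a path
are the free labels of its image.
\end{Proposition}

\begin{proof}
When $v$ is empty, both posets have one element and $\infty$ is the only contact
and the only free label. We check that solutions obey the recursion of
Section~\ref{sec:contacts}. Give $v$ positive labels, and put in front of it a
step with label $0$.

If this is a north step, then $g(0)=-\infty$, and $0$ appears in no other
equation. So $\Sol(Nv)\cong\Sol(v)$, with one more free label, as in
\eqref{eq:north}.

Suppose it is an east step. The equations \eqref{eq:f} with $i>0$ do not
distinguish between $g(j)=0$ and $g(j)=-\infty$. So a solution for $Ev$ gives a
solution $(f,g)$ for $v$ when we forget the value at $0$ of the first map, and
replace the values $0$ of the second map by $-\infty$. If the forgotten value is
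$c$, then by \eqref{eq:g} the solution we started from is $(f^c,g^c)$, where
$f^c$ extends $f$ by $f^c(0)=c$, and
$$g^c(j)=\begin{cases}0&\text{if $g(j)=-\infty$ and $j<c$,}\\
g(j)&\text{otherwise.}\end{cases}$$
Conversely, for any $(f,g)\in\Sol(v)$ and any $c\in\cN\cup\{\infty\}$, the pair
$(f^c,g^c)$ satisfies all the equations for $Ev$ except possibly \eqref{eq:f}
with $i=0$. That equation reads
$$c=\min\{\,j\in\cN:\ j\ge c,\ g(j)=-\infty\,\},$$
and it holds exactly when $c$ is free for $(f,g)$.

Thus $\Sol(Ev)$ consists of the solutions for $v$ with a marked free label $c$,
in the product order. The labels that stay free are those $\ge c$. By
Proposition~\ref{prop:east} and \eqref{eq:east}, the rule
$u^c\mapsto(f^c,g^c)$, where $(f,g)$ is the image of $u$, is the required
isomorphism for $Ev$.
\end{proof}

Table~\ref{tab:example} shows the correspondence for the pentagon $\Tam(ENEN)$.

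\begin{table}[ht]
\centering
$\begin{array}{c|c|c|c}
u & f(1),\,f(3) & g(2),\,g(4) & C(u)\\ \hline
ENEN & 2,\ 4 & -\infty,\ -\infty & \{2,4,\infty\}\\
NEEN & 4,\ 4 & 1,\ -\infty & \{4,\infty\}\\
NENE & \infty,\ 4 & 1,\ 1 & \{\infty\}\\
ENNE & 2,\ \infty & -\infty,\ 3 & \{2,\infty\}\\
NNEE & \infty,\ \infty & 1,\ 3 & \{\infty\}
\end{array}$
\medskip
\caption{Paths and solutions for $v=ENEN$, with labels $1,2,3,4$.}
\label{tab:example}
\end{table}

%=====================================================================
\section{Splitting at a valley of $v$}\label{sec:split}

\begin{Proposition}\label{prop:split}
For any paths $\alpha$ and $\beta$, the poset $\Sol(\alpha EN\beta)$ is the
disjoint union of a lower set isomorphic to $\Sol(\alpha N\beta)$ and an upper
set isomorphic to $\Sol(\alpha E\beta)$.
\end{Proposition}

\begin{proof}
Let $i<j$ be the labels of the two displayed steps. No label lies between them,
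so $f(i)\ge j$, and \eqref{eq:g} shows that $g(j)=i$ if and only if $f(i)>j$.
The solutions therefore split into the lower set $S^-$ where $f(i)=j$ and the
upper set $S^+$ where $g(j)=i$.

When $f(i)=j$, the label $i$ belongs to none of the sets in \eqref{eq:g}, so
forgetting $i$ leaves a solution for $\alpha N\beta$. Conversely, a solution for
$\alpha N\beta$ has $g(j)<i$, so setting $f(i)=j$ extends it to a solution for
$\alpha EN\beta$. Hence $S^-\cong\Sol(\alpha N\beta)$. The reflection of
Lemma~\ref{lem:mirror} exchanges the conditions $f(i)=j$ and $g(j)=i$, so
symmetrically $S^+\cong\Sol(\alpha E\beta)$.
\end{proof}

%=====================================================================
\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We use induction on the number of steps, the empty path being trivial. If
$\Tam(v)$ is a lattice, then so is $\Tam(Nv)$ by \eqref{eq:north}. For
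$\Tam(Ev)$ we apply Proposition~\ref{prop:east} and Lemma~\ref{lem:contacts}.

Given $u^c$ and $w^d$, let $z=u\vee w$, and let $e$ be the first contact of $z$
with $e\ge\max(c,d)$. It exists because the last point is a contact. Then $z^e$
is an upper bound of $u^c$ and $w^d$. Any upper bound $t^b$ has $t\ge z$, hence
$b\in C(t)\subseteq C(z)$. It also has $b\ge\max(c,d)$, hence $b\ge e$. So
$z^e=u^c\vee w^d$.

Finally, let $m$ be the least element of $\Tam(v)$ and $a$ its first contact.
Since $C(u)\subseteq C(m)$ for all $u$, the path $m^a$ is the least element of
$\Tam(Ev)$. A finite poset with joins and a least element is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Combine Proposition~\ref{prop:sol} with Lemma~\ref{lem:mirror}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
In the equations for $(NE)^n=N(EN)^{n-1}E$, the first step has $g=-\infty$, the
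last step has $f=\infty$, and neither appears in any other equation. So
$\Tam((NE)^n)\cong\Sol((EN)^{n-1})$ by Proposition~\ref{prop:sol}.

Apply Proposition~\ref{prop:split} to each of the $n-1$ factors $EN$ in turn,
keeping either its $N$ or its $E$. This cuts the poset into parts
$I(v)\cong\Sol(v)\cong\Tam(v)$, one for each word $v$ of length $n-1$. Each part
is convex, since it is obtained by repeatedly passing to a lower or an upper
set. It has a least and a greatest element by Theorem~\ref{thm:lattice}. Hence
it is an interval.
\end{proof}

%=====================================================================
\section{Connections with earlier models}\label{sec:connections}

Our intervals $I(v)$ are the usual ones. Let $u\in\Tam((NE)^n)$ correspond to
$(f,g)$, and let $i<j$ label the $k$-th factor $EN$ of $(NE)^n$. By
construction, $u$ lies in an interval $I(v)$ with $v_k=N$ if and only if
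$f(i)=j$. This happens as soon as $f$ takes the value $j$ at all, because
$f(i')=j$ gives $g(j)<i'\le i$. Now $f$ lists the contacts at which the east
steps of $u$ were inserted, and later insertions do not change the heights of
these steps. So $v_k=N$ exactly when $u$ has an east step at height $k$, that
is, when the $k$-th north step of $u$ is followed by an east step. This says
that $v$ is the \emph{type} of $u$, which is the form that the canopy of
\cite{PRV} takes on Dyck paths \cite[Section~2]{FPR}.

Paths with a marked contact are a standard tool for counting Tamari intervals
\cite{BFP,FPR}. It is also an old idea to build the classical Tamari lattice
from smaller ones; see for instance the doubling construction of Geyer
\cite{Geyer}. More recently, Chau, Daugherty, Grate, Haiman, Mart\'inez Mori and
Pun \cite{Stable} decomposed the principal ideals of their stable Tamari
lattice, which include the lattices $\Tam(v)$, into layers according to the last
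coordinate. We are not aware of an earlier proof of
Theorems~\ref{thm:lattice}--\ref{thm:partition} based on
Proposition~\ref{prop:east}.

The objects of Section~\ref{sec:system} are known under other names. The map $f$
plays the part of the bracket vectors of \cite{HT,CPS}. The systems of rays are
a way of drawing Viennot's Catalan tableaux \cite{ViennotTASEP}, whose relation
with $\Tam(v)$ is discussed in \cite{ViennotMaule} and
\cite[Section~2]{CPS}. Obtaining the duality from a reflection goes back to
\cite{PRV}. The advantage of keeping both maps $f$ and $g$ is that one pair of
equations displays the order, the recursion and the reflection together.

Finally, Proposition~\ref{prop:split} is a version for posets of the relation
$DE=D+E$ that Derrida, Evans, Hakim and Pasquier \cite{DEHP} used to solve the
totally asymmetric exclusion process. The corresponding enumeration by paths and
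tableaux is treated in \cite{ViennotTASEP}. The proposition applies at any
valley of any path, so the proof of Theorem~\ref{thm:partition} also gives a
more general statement: any $k$ valleys of $v$ determine a partition of
$\Tam(v)$ into $2^k$ intervals, each of which is a generalized Tamari lattice.

\end{document}
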